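# How Fast Finite-Length Joint Measurements Approach the Holevo Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_N$ be the largest mutual information obtainable from $N$ jointly measured outputs of a pure-state classical-quantum channel with capacity $C$ and dispersion $V>0$. Chung, Guha and Zheng showed that $NC-C_N\le(1+o(1))\sqrt{VN\log N}$. We sharpen the remainder in their bound and prove the converse $NC-C_N\ge(1-o(1))\sqrt{2VN\log\log N}$, valid for all codes and all measurements. Thus the exponent $1/2$ is optimal, and a gap of order $\sqrt N$ is unattainable. We find the exact second-order term, $\sqrt{VN\log N}$, for codes of minimum distance $N^{1-o(1)}$ and, with no restriction on the code, for the classical hard-decision problem posed by the same authors. For unrestricted codes on the quantum channel, a factor of order $\sqrt{\log N/\log\log N}$ remains between our bounds.

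## I. Background and Motivation

*How much of the Holevo capacity is lost by a receiver that can measure only $N$ symbols at a time?* If classical outer coding is unrestricted, the best rate of such a receiver is $C_N/N$, which tends to the capacity $C$ [2], [3]. Chung, Guha and Zheng [1, Theorems 1 and 4] combined the random-coding exponent with Fano's inequality to obtain
$$NC-C_N\le\sqrt{VN\log N}+O\big(\sqrt{N/\log N}\,\log\log N\big),\tag{1}$$
and they asked for tighter bounds.

Coding at a prescribed error probability is now well understood: see [4] for fixed error, [5], [6] for moderate deviations, and [7] for error exponents. Inserted into Fano's inequality, these results reproduce the leading term of (1). Their converses do not bound $C_N$, because a receiver can deliver information without decoding. For example, a classical receiver that forwards its entire observation loses nothing, whatever the dispersion. We know of no earlier lower bound on $NC-C_N$ that grows with $N$.

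We prove such a bound by showing that a nearly optimal receiver can exist only if small random sets of input symbols are nearly decodable. That property forces a back-off from capacity.

Several ideas are borrowed. Lieb's inequality [8] is used much as Frank and Lieb use it for uncertainty relations [9]. Entropies of random sets of coordinates, and the link between symbol errors and sharp thresholds, come from classical coding theory [10], [11]. Polyanskiy and Verdú [12] applied Poincaré inequalities to the output density of a code. We also use the Nussbaum–Szkoła distribution [13] and an information-spectrum comparison in the style of [14].

## II. Problem Statement

### A. The Channel and the Quantity $C_N$

The channel maps each letter $a$ of a finite alphabet $\mathcal X$, with $|\mathcal X|=q$, to a unit vector $|\psi_a\rangle$. We work in the span of these vectors, whose dimension is at most $q$. For a word $x$, the vector $|\psi_x\rangle$ is the tensor product, and $\psi_x=|\psi_x\rangle\langle\psi_x|$. After merging letters with the same state, we can fix $\gamma=e^{-\kappa}\in(0,1)$ such that
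$$|\langle\psi_x|\psi_y\rangle|\le\gamma^{d(x,y)},$$
where $d$ is the Hamming distance. Logarithms are natural, and $H$ denotes Shannon or von Neumann entropy.

The capacity is $C=\max_P\chi(P)$, where $\chi(P)=H(\sum_aP(a)\psi_a)$. All maximizers have the same average state $\rho>0$. Let $\xi_a$ be the outcome of measuring $-\log\rho$ on $\psi_a$. Then $\mathbb E\xi_a\le C$, with equality on the support of every maximizer [15]. Hence $V(P):=\sum_aP(a)\operatorname{Var}\xi_a$ takes the same value at every maximizer, namely
$$V=\operatorname{Tr}\rho(\log\rho)^2-C^2 .$$

A *scheme* consists of a distribution $\mu$ on $\mathcal X^N$ and a POVM $\{\Pi_k\}$ on the $N$ outputs. Write $X$ for the input word, $B$ for the quantum output and $K$ for the outcome. Put
$$\bar\rho=\sum_x\mu(x)\psi_x,\qquad \Delta=NC-I(X;K),\qquad C_N=\sup I(X;K),$$
the supremum being over all schemes. Given $X=x$, let $\Xi$ be the sum of independent variables distributed as $\xi_{x_1},\dots,\xi_{x_N}$.

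Asymptotic notation refers to a fixed channel as $N\to\infty$, and is uniform over schemes.

### B. Organization of the Paper

Section III states the bounds on $C_N$, and Section IV proves the main theorem. Section V treats the classical problem by the same method. Section VI discusses what remains open. Two proofs are deferred to the appendices.

## III. Lower and Upper Bounds on $C_N$

**Theorem 1.** *For every pure-state channel with a finite alphabet and $V>0$,*
$$(1-o(1))\sqrt{2VN\log\log N}\;\le\;NC-C_N\;\le\;\sqrt{VN\log N}+O\big(\sqrt{N/\log N}\big).\tag{2}$$

The right inequality is a routine refinement of (1). The left inequality is the main result. For codes whose words are well separated, the converse can be strengthened.

**Theorem 2.** *Let $V>0$ and $1/2<\beta\le1$. If the support of $\mu$ has minimum distance at least $N^{\beta-o(1)}$, then for every measurement*
$$\Delta\ge(1-o(1))\sqrt{(2\beta-1)VN\log N}.$$
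*For $\beta=1$ this bound is attained.*

*Proof:* Appendix B.

**Corollary 1.** *Let $V>0$, and let $N(\alpha)$ be the least $N$ with $C_N/N\ge(1-\alpha)C$. As $\alpha\to0$,*
$$(2-o(1))\frac{V}{\alpha^2C^2}\log\log\frac1\alpha\;\le\;N(\alpha)\;\le\;(2+o(1))\frac{V}{\alpha^2C^2}\log\frac1\alpha .$$

*Proof:* If $C_N=NC$ for one $N$, superadditivity gives the same equality for all multiples of $N$, contradicting (2). So $N(\alpha)\to\infty$, and we may invert (2). ∎

*Remark 1.* The parameter $V/C^2$ appears in [1] in a sufficient measurement length. Corollary 1 shows that it also governs the necessary length.

*Remark 2.* The hypothesis $V>0$ cannot be dropped. If $V=0$, then $\rho$ is maximally mixed, and (3) below with $M=\lceil e^{NC}/N\rceil$ gives $NC-C_N=O(\log N)$. For BPSK with mean photon number $\mathcal E>0$, the overlap is $\gamma=e^{-2\mathcal E}$ and $V=\frac{1-\gamma^2}{4}\log^2\frac{1+\gamma}{1-\gamma}>0$. The theorems therefore apply at every energy.

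## IV. Proof of Theorem 1

### A. Achievability

Draw $M$ codewords independently from $P^N$, where $P$ achieves capacity. Burnashev and Holevo [16, proof of Proposition 1] bound the expected error probability of the square-root measurement by
$$p_e\le\operatorname{Tr}\rho^{\otimes N}\min\{2,(M-1)\rho^{\otimes N}\}=\mathbb E\min\{2,(M-1)e^{-\Xi}\}.\tag{3}$$
Here $X\sim P^N$, so $\Xi$ is a sum of $N$ bounded i.i.d. variables of mean $C$ and variance $V$.

Take $M=\lceil N^{-1}\exp(NC-\sqrt{VN\log N})\rceil$. Then
$$p_e\le2\Pr\big[\Xi\le NC-\sqrt{VN\log N}\big]+1/N.$$
By Cramér's theorem [17, XVI.7], a lower tail at $u=o(N^{1/6})$ standard deviations is asymptotic to the Gaussian tail. Thus $p_e=O((N\log N)^{-1/2})$. Fano's inequality gives $C_N\ge(1-p_e)\log M-\log2$, which proves the right side of (2).

### B. A Good Receiver Makes Small Sets of Symbols Decodable

Fix a scheme. For $S\subset\{1,\dots,N\}$ and $a\in\mathcal X^S$, let
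$$\tau_a=\sum_{x:\,x_S=a}\mu(x)\psi_x .$$
The joint state of $X_SB$ is $\bigoplus_a\tau_a$. Averaging over uniformly random sets $S$ of size $s$, define
$$F(s)=\mathbb E_SH(X_S|B),\qquad \Gamma(s)=\mathbb E_SH(X_S|K)-F(s).$$

The increment $F(s+1)-F(s)$ is an average of terms $H(X_i|B,X_S)$. These are nonnegative because $X_i$ is classical, and their average is nonincreasing in $s$ by strong subadditivity. Hence $F$ is nondecreasing and concave, with $F(0)=0$.

Data processing gives $I(X_S;K)\le I(X_S;B)$ and $I(X;K|X_S)\le I(X;B|X_S)$. Since $I(X;B)\le NC$, it follows that
$$0\le\Gamma(s)\le\Gamma(N)\le\Delta.\tag{4}$$

The first lemma says that, when bounding $H(X_S|B)$, we may obtain $K$ and then measure the symbols in $S$ as if they had not been disturbed.

**Lemma 1.** *Let $w(a,k)\ge0$, with $w(X_S,K)>0$ almost surely. Then*
$$H(X_S|B)\le-\mathbb E\log w(X_S,K)+\log\max_k\Big\|\sum_{a\in\mathcal X^S}w(a,k)\psi_a\Big\|.$$

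*Proof:* Regard $\psi_a$ as a projector on all of $B$. For $\eta>0$, put
$$\sigma=\bar\rho+\eta I,\qquad P_a=\psi_a+\eta(I-\psi_a),\qquad \Lambda_a=\sum_k(w(a,k)+\eta)\Pi_k,$$
and let $Y_a=\log\Lambda_a+\log\sigma+\log P_a$. The Gibbs variational principle gives
$$H(X_SB)\le-\sum_a\operatorname{Tr}\tau_aY_a+\log\sum_a\operatorname{Tr}e^{Y_a}.\tag{5}$$

We bound the first term using three facts:

- $\operatorname{Tr}\tau_a\log P_a=0$, because $\tau_a$ is supported in the range of $\psi_a$.
- $-\operatorname{Tr}\bar\rho\log\sigma\le H(B)$.
- $\log\Lambda_a\ge\sum_k\log(w(a,k)+\eta)\,\Pi_k$, by the operator Jensen inequality.

So the first term is at most $H(B)-\mathbb E\log w(X_S,K)$.

For the second term, let $R_t=(\sigma^{-1}+t)^{-1}$. Lieb's triple-matrix inequality [8] states that, for positive definite $\Lambda,\sigma,P$,
$$\operatorname{Tr}e^{\log\Lambda+\log\sigma+\log P}\le\int_0^\infty\operatorname{Tr}[\Lambda R_tPR_t]\,dt.$$
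Put $A_k=\sum_a(w(a,k)+\eta)P_a$. Since $\int_0^\infty R_t^2\,dt=\sigma$,
$$\sum_a\operatorname{Tr}e^{Y_a}\le\sum_k\int_0^\infty\operatorname{Tr}[R_t\Pi_kR_tA_k]\,dt\le\max_k\|A_k\|\operatorname{Tr}\sigma .$$
Now let $\eta\to0$. ∎

**Lemma 2.** *For positive integers $r,s$ with $rs\le N$,*
$$F(s)\le\Gamma(rs)-\Gamma(s)+qs\gamma^r .\tag{6}$$

*Proof:* Let $S$ be the union of disjoint sets $S_1,\dots,S_r$ of size $s$. Fix $k$, and let $\nu$ be the law of $X_S$ given $K=k$. Define
$$w(b,k)=\prod_{j=1}^r\nu(b\,|\,b_{S_j})^{1/r},$$
with $w(b,k)=0$ if $\nu(b)=0$.

The operator $\sum_bw(b,k)\psi_b$ has the same nonzero eigenvalues as the matrix with entries $\langle\psi_a|\psi_b\rangle w(b,k)$. Its norm is therefore at most the largest absolute row sum of that matrix. By Hölder's inequality, each row sum is at most
$$\sum_bw(b,k)\gamma^{d(a,b)}\le\prod_{j=1}^r\Big(\sum_b\nu(b\,|\,b_{S_j})\,\gamma^{r\,d(a_{S_j},b_{S_j})}\Big)^{1/r}\le(1+q\gamma^r)^s .$$
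In the last step we first sum over the coordinates outside $S_j$, and then over $b_{S_j}$.

Lemma 1 now yields
$$H(X_S|B)\le H(X_S|K)-\frac1r\sum_jH(X_{S_j}|K)+qs\gamma^r.$$
Averaging over the choice of the sets gives
$$F(rs)\le[F(rs)+\Gamma(rs)]-[F(s)+\Gamma(s)]+qs\gamma^r,$$
which is (6). ∎

### C. Decodable Symbols Make the Spectrum Concentrate

Given $X=x$, let $L$ be the outcome of measuring $-\log\bar\rho$ on $\psi_x$. Write $m_x$ for its mean and $v_x$ for its variance. Note that $\mathbb Em_X=I(X;B)$.

We need an elementary inequality. If $\mathbb Ee^{-\ell}\le1$ and $\mathbb Ee^{\ell}\le A$, then
$$\mathbb E\ell^2\le2\theta\,\mathbb E\ell+A\theta^2e^{-\theta}\qquad\text{for all }\theta\ge2.\tag{7}$$
Indeed, $e^{-\ell}-1+\ell$ is at least $\ell^2/(2+\ell_+)$, and its mean is at most $\mathbb E\ell$. This handles $\ell\le\theta$. For $\ell>\theta$, use $\ell^2\le\theta^2e^{\ell-\theta}$.

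**Lemma 3.** *Let $s=\lceil\sqrt N\rceil$ and $N^{-1/2}\le\varepsilon\le e^{-2}$. If $F(s)\le\varepsilon s$, then*
$$\mathbb Ev_X=O\big(N\varepsilon\log^2(1/\varepsilon)\big).\tag{8}$$

*Proof:* For a codeword $x$, let $L_S=-\log\tau_{x_S}$ on the support of $\tau_{x_S}$, and zero elsewhere. Thus $L_\emptyset=-\log\bar\rho$.

We first compare $L_S$ with $L_{S'}$ for $S\subset S'$. Choose $a'\in\mathcal X^{S'}$, with restriction $a\in\mathcal X^S$, together with eigenpairs $(t,u)$ of $\tau_{a'}$ and $(\lambda,z)$ of $\tau_a$. Give this choice probability $t|\langle u|z\rangle|^2$. Since $\tau_{a'}\le\tau_a$, the variable $\ell=\log(\lambda/t)$ is finite almost surely. Expanding in the two eigenbases gives
$$\mathbb E\ell=H(X_{S'}|B)-H(X_S|B),\qquad\mathbb E\ell^2=\mathbb E\big\|(L_{S'}-L_S)|\psi_X\rangle\big\|^2,$$
$$\mathbb Ee^{-\ell}=\sum_{a'}\operatorname{Tr}\tau_{a'}^2\tau_a^{-1}\le1,\qquad\mathbb Ee^\ell\le\sum_{a'}\operatorname{Tr}\tau_a=q^{|S'\setminus S|}.$$
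The bound on $\mathbb Ee^{-\ell}$ uses $\tau_{a'}^{1/2}\tau_a^{-1}\tau_{a'}^{1/2}\le I$. So (7) applies with $A=q^{|S'\setminus S|}$.

Next, the variance of an observable $O$ in the state $\psi_x$ is $\|(I-\psi_x)O|\psi_x\rangle\|^2$. We have $I-\psi_x\le\sum_i(I-\psi_{x_i})$, where $\psi_{x_i}$ acts on site $i$. Also, $(I-\psi_{x_i})L_{S\cup\{i\}}=0$. Splitting $L_\emptyset=(L_\emptyset-L_S)+L_S$, we obtain
$$v_x\le2\big\|(L_S-L_\emptyset)|\psi_x\rangle\big\|^2+2\sum_{i\notin S}\big\|(L_{S\cup\{i\}}-L_S)|\psi_x\rangle\big\|^2 .$$

Average over $x$ and over $|S|=s$. By (7) with $\theta=2s\log q$, the first term is $O(sF(s)+1)=O(N\varepsilon)$. By (7) with $\theta=\log(1/\varepsilon)$, the sum is at most
$$2\theta N\big(F(s+1)-F(s)\big)+Nq\theta^2\varepsilon.$$
Concavity gives $F(s+1)-F(s)\le F(s)/s\le\varepsilon$, and (8) follows. ∎

### D. A Concentrated Spectrum Forces a Back-Off

The lower tail of $L$ is essentially at least as heavy as that of $\Xi$.

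**Lemma 4.** *Uniformly over real functions $h$ on $\mathcal X^N$,*
$$\mathbb E(h(X)-L)_+\ge\mathbb E(h(X)-\Xi)_+-O(\log N).\tag{9}$$

*Proof:* For $u\ge0$, let $P_u$ project onto the eigenvalues of $\rho^{\otimes N}$ that are at least $e^{-u}$. Let $Q_u$ project onto the eigenvalues of $\bar\rho$ below $N^{-2}e^{-u}$. Put $\epsilon_x(u)=\|P_uQ_u|\psi_x\rangle\|\le1$. The triangle inequality gives
$$\Pr[\Xi\le u\mid x]\le\Pr[L\le u+2\log N\mid x]+3\epsilon_x(u).$$
Since $\operatorname{Tr}P_u\le\min\{e^u,q^N\}$,
$$\mathbb E\epsilon_X(u)^2=\operatorname{Tr}P_uQ_u\bar\rho\,Q_u\le N^{-2}\min\{1,q^Ne^{-u}\}.$$
Hence $\int_0^\infty\mathbb E\epsilon_X(u)\,du=O(1)$. Integrate the first display over $0\le u\le h(x)-2\log N$, recall that $\Xi\ge0$, and average over $x$. ∎

**Lemma 5.** *Suppose that $\mathbb Em_X=I(X;B)$, and that (8) and (9) hold with $N^{-1/2}\le\varepsilon=o(1)$. Then*
$$NC-I(X;B)\ge(1-o(1))\sqrt{2VN\log(1/\varepsilon)}.$$

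*Proof:* Appendix A.

### E. Completion of the Converse

We may assume $\Delta\le\sqrt{2VN\log\log N}$. Set
$$s=\lceil\sqrt N\rceil,\qquad r=\Big\lceil\frac{\log N}{\kappa}\Big\rceil,\qquad J=\Big\lfloor\frac{\log(N/s)}{\log r}\Big\rfloor\sim\frac{\log N}{2\log\log N}.$$
Apply (6) at the sizes $s,rs,\dots,r^{J-1}s$, and add. The terms in $\Gamma$ telescope. Using (4) and the monotonicity of $F$,
$$J\,F(s)\le\Delta+qN\gamma^r\le\Delta+q .$$
For large $N$ this gives $F(s)\le\varepsilon s$ with $\varepsilon=(\log\log N)^2/\log N$. Lemmas 3–5 then yield
$$\Delta\ge NC-I(X;B)\ge(1-o(1))\sqrt{2VN\log\log N}.\qquad∎$$

## V. A Unifying Framework for $C_N$ and $C_N^{(c)}$

Now let $W$ be a discrete memoryless channel of capacity $C$. In [1], $C_N^{(c)}$ is the largest mutual information between an inner message and a hard decision $K$ on it, when there are at most $\lfloor e^{NC}\rfloor$ messages.

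Let $Q$ be the capacity-achieving output distribution. Let $\xi_a=\log(W(Z|a)/Q(Z))$ with $Z\sim W(\cdot|a)$. Define $\Xi$ and $V(P)$ from these variables as before, and let $V$ be the minimum of $V(P)$ over capacity-achieving $P$. For this problem the gap can be determined exactly.

**Theorem 3.** *If $V>0$, then $NC-C_N^{(c)}=(1+o(1))\sqrt{VN\log N}$.*

*Proof:* Achievability is due to [1]. It also follows from Section IV-A, with $P$ attaining $V$, since the dependence-testing bound [18] implies (3) in its second form.

For the converse, let $X$ be the codeword and $Y$ the channel output. Assume $\Delta=NC-I(X;K)\le\sqrt{VN\log N}$. The cardinality constraint gives $H(X|K)\le\Delta$ and $H(K|X)\le\Delta$. After merging identical rows of $W$, fix $\kappa>0$ such that $\sum_z\sqrt{W(z|a)W(z|b)}\le e^{-\kappa}$ for $a\ne b$.

Let $X'$ be an independent sample from the posterior of $X$ given $Y$. Then
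$$I(X';Y|X)\le H(X'|X)\le H(K|X)+H(X'|K)\le2\Delta,$$
and symmetrically $I(X;Y|X')\le2\Delta$. For any distribution $R$ on output words, Jensen's inequality gives
$$D(R\|W_x)+D(R\|W_{x'})\ge-2\log\sum_y\sqrt{W_x(y)W_{x'}(y)}\ge2\kappa\,d(x,x'),$$
where $W_x=W^N(\cdot|x)$. Taking $R=P_{Y|X,X'}$ and averaging shows that $\mathbb E\,d(X,X')\le2\Delta/\kappa$. By Fano's inequality and concavity, for large $N$,
$$\frac1N\sum_iH(X_i|Y)\le\varepsilon:=N^{-1/2}\log^2N .$$

Put $L=\log(P(X|Y)/\mu(X))$, whose mean is $I(X;Y)$, and $\ell_i=-\log P(X_i|Y)$. The variable
$$L+\ell_i=\log\frac{P(X|Y,X_i)}{\mu(X)}$$
does not depend on $Y_i$. So the Efron–Stein inequality gives $\mathbb E\operatorname{Var}(L|X)\le\sum_i\mathbb E\ell_i^2$. We have $\ell_i\ge0$, $\mathbb E\ell_i=H(X_i|Y)$ and $\mathbb Ee^{\ell_i}\le q$. Thus (7) with $\theta=\log(1/\varepsilon)$ proves (8).

Finally, realize $\Xi$ as $\log(W_X(Y)/Q^N(Y))$. Then $\mathbb E(L-\Xi)_+\le\mathbb Ee^{L-\Xi}\le1$, which proves (9). The proof of Lemma 5 applies unchanged, with $B=Y$ and $\chi(P)=I(P,W)$. It gives $\Delta\ge(1-o(1))\sqrt{VN\log N}$. ∎

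## VI. Discussions

Theorems 2 and 3 suggest the following statement, which we have not been able to prove.

**Conjecture 1.** *For every pure-state channel with a finite alphabet and $V>0$, $NC-C_N=(1+o(1))\sqrt{VN\log N}$.*

By Lemmas 3–5, it would suffice to show that $F(\lceil\sqrt N\rceil)\le N^{o(1)}$ for optimal schemes. Our telescoping argument gives only $F(\lceil\sqrt N\rceil)=O(\Delta\log\log N/\log N)$.

A counterexample would have to escape Theorem 2, so it would need nearby codewords. It would also need a receiver that leaves the individual symbols uncertain, because $F(s)\le(s/N)\sum_iH(X_i|K)$. This points to list decoding for pure-state channels, whose zero-error version is studied in [19]. Our converse does not cover mixed states or infinite alphabets.

## Appendix A: Proof of Lemma 5

Write $\Delta_B=NC-I(X;B)\ge0$ and $t=\sqrt{VN}$. Since $2\log(1/\varepsilon)\le\log N$, we may assume $\Delta_B\le\sqrt{VN\log N}$.

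Let $T_x$ be the type of $x$. Conditioning on the type, and using subadditivity and concavity,
$$I(X;B)\le q\log(N+1)+N\,\mathbb E\chi(T_X).$$
Hence $\mathbb E[C-\chi(T_X)]\to0$. By compactness, $T_X$ approaches the set of capacity-achieving distributions in probability. Given $X=x$, the standard deviation of $\Xi$ is $\sigma_x=\sqrt{NV(T_x)}$. Therefore
$$\bar\sigma:=\mathbb E\sigma_X\ge(1-o(1))t.$$

Let $G$ be an independent standard normal variable, with density $\varphi$. We use the mean central limit theorem [20, Theorem 1.1]. For independent centered $Z_i$ of total variance $\sigma^2>0$ and any 1-Lipschitz $f$, it gives
$$\Big|\mathbb Ef\Big(\sum_iZ_i\Big)-\mathbb Ef(\sigma G)\Big|\le\sigma^{-2}\sum_i\mathbb E|Z_i|^3.$$
For uniformly bounded $Z_i$ the right side is $O(1)$. If $\sigma=0$, the left side vanishes.

Since $y^2\ge4t(y-t)_+$ for all real $y$,
$$\begin{aligned}
\frac{\mathbb Ev_X}{4t}&\ge\mathbb E(m_X-t-L)_+\\
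&\ge\mathbb E(m_X-t-\Xi)_+-O(\log N)\\
&\ge\mathbb E(m_X-t-NC+\sigma_XG)_+-O(\log N)\\
&\ge\mathbb E(\bar\sigma G-\Delta_B-t)_+-O(\log N).
\end{aligned}$$
The second line is (9). The third uses the central limit theorem and $\mathbb E[\Xi|X]\le NC$. The fourth is Jensen's inequality in $X$.

Put $u=(\Delta_B+t)/\bar\sigma$. Restricting to $u+1\le G\le u+2$ shows that the last expectation is at least $\bar\sigma\varphi(u+2)$. By (8) and $\varepsilon\ge N^{-1/2}$,
$$\varphi(u+2)=O\big(\varepsilon\log^2(1/\varepsilon)+N^{-1/2}\log N\big)=O\big(\varepsilon\log^2(1/\varepsilon)\big).$$
Thus $u\ge(1-o(1))\sqrt{2\log(1/\varepsilon)}$. Since $\Delta_B=u\bar\sigma-t$, the lemma follows. ∎

## Appendix B: Proof of Theorem 2

Assume $\Delta\le\sqrt{VN\log N}$, and let $d_0$ be the minimum distance.

*Step 1: The outcome gives a short list.* Apply (6) with $r=\lceil\log N/\kappa\rceil$ and $s=\lfloor N/r\rfloor$. This gives $F(s)\le\Delta+q$. By concavity and (4),
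$$H(X|K)=F(N)+\Gamma(N)=O((\Delta+1)\log N).$$
Let $\mathcal L_k=\{x:P(x|k)\ge\gamma^{d_0}\}$. By Markov's inequality,
$$\delta:=\Pr[X\notin\mathcal L_K]\le\frac{H(X|K)}{\kappa d_0}\le N^{1/2-\beta+o(1)}.$$
Since $|\mathcal L_k|\le\gamma^{-d_0}$, the row sums of the Gram matrix give $\|\sum_{x\in\mathcal L_k}\psi_x\|\le2$.

*Step 2: Large eigenvalues of $\bar\rho$ are rare.* Put $h(x)=\lfloor-\log\mu(x)\rfloor$. Let $E_h$ project onto the eigenvalues of $\bar\rho$ above $N^3e^{-h}$, and set
$$p=\mathbb E\big\|E_{h(X)}|\psi_X\rangle\big\|^2.$$
Define
$$\Lambda_x=\sum_{k:\,x\in\mathcal L_k}\Pi_k,\qquad\Sigma_{k,h}=\sum_{x\in\mathcal L_k,\ h(x)=h}\mu(x)\psi_x .$$
Step 1 gives $\Sigma_{k,h}^2\le2e^{-h}\Sigma_{k,h}$. Write $E_{h(x)}=(I-\Lambda_x)E_{h(x)}+\Lambda_xE_{h(x)}$, and apply the Cauchy–Schwarz inequality to each part:
$$\begin{aligned}
p&\le\sqrt{\delta p}+\sum_{k,h}\big|\operatorname{Tr}\Pi_kE_h\Sigma_{k,h}\big|\\
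&\le\sqrt{\delta p}+\Big(\sum_h2e^{-h}\operatorname{Tr}E_h\Big)^{1/2}\Big(\sum_{k,h}\operatorname{Tr}\Pi_k\Sigma_{k,h}\Big)^{1/2}.
\end{aligned}$$
The last factor is at most 1. Also $e^{-h}\operatorname{Tr}E_h\le\min\{N^{-3},q^Ne^{-h}\}$, so the sum over $h\ge0$ is $O(N^{-2})$. Hence $p\le\delta+O(1/N)$.

*Step 3: Small sets are decodable.* Let $s=\lceil\sqrt N\rceil$ and $|S|=s$. For codewords $x$ and for $a\in\mathcal X^S$, put
$$U_x=(I-E_{h(x)})\psi_x(I-E_{h(x)}),\qquad\Theta_a=q^{-s}I+\sum_{x:\,x_S=a}U_x .$$
Then
$$0\le U_x\le I,\qquad\operatorname{Tr}\bar\rho\,U_x\le eN^3\mu(x),\qquad\mathbb E\operatorname{Tr}\psi_XU_X\ge1-2p.$$
Use (5) with $Y_a=\log(\bar\rho+\eta I)+\log\Theta_a$, apply the Golden–Thompson inequality, and let $\eta\to0$. This gives
$$H(X_S|B)\le-\mathbb E\operatorname{Tr}\psi_X\log\Theta_{X_S}+\log\sum_a\operatorname{Tr}\bar\rho\,\Theta_a .$$
Operator monotonicity and concavity of the logarithm give
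$$\log\Theta_{x_S}\ge\log(q^{-s}I+U_x)\ge-s\log q\,(I-U_x).$$
Consequently,
$$F(s)\le2ps\log q+\log(1+eN^3)\le s\,N^{1/2-\beta+o(1)} .$$
Lemmas 3–5, with $\varepsilon=\max\{F(s)/s,N^{-1/2}\}$, prove the converse.

*Step 4: Attainment for $\beta=1$.* Take the random code of Section IV-A. We have $C<H(P)$. Indeed, equality would make the states used by $P$ orthogonal and $P$ uniform on its support, forcing $V=0$.

Let $c>0$ be small. Outside an event of exponentially small probability, a codeword $x$ satisfies $P^N(x)\le e^{-N(H(P)-c)}$. The Hamming ball of radius $cN$ around such an $x$ has $P^N$-probability at most $e^{-N(H(P)-c')}$, where $c'\to0$ as $c\to0$. By a union bound, the expected fraction of codewords having another codeword within distance $cN$ is exponentially small.

Choose a code for which this fraction plus the error probability is $O((N\log N)^{-1/2})$, and delete those codewords. The remaining code has minimum distance at least $cN$ and satisfies the right side of (2). ∎
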